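\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\title{Local limit theorems for inhomogeneous Markov chains\\ without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

\subsection*{Setup and aim}
Let $\mathsf X=\{X_n\}$ be a Markov chain whose state spaces and transition kernels may change with $n$, and let
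$$S_N=\sum_{n=1}^N f_n(X_n,X_{n+1}),\qquad V_N=\Var(S_N).$$
Dolgopyat and Sarig \cite{DS} found the asymptotics of $\Prob[S_N-z_N\in(a,b)]$ in three regimes:
\begin{enumerate}[(1)]
\item {\bf local deviations}, $z_N-\E S_N=O(\sqrt{V_N})$;
\item {\bf moderate deviations}, $z_N-\E S_N=o(V_N)$;
\item {\bf large deviations}, $|z_N-\E S_N|\le cV_N$ with $c$ small.
\end{enumerate}
Their main theorem says that the classical formulas hold unless $\mathsf f=\{f_n\}$ is lattice valued, center-tight or reducible. They also found the corrections needed in the lattice case and, in regime (1), in the reducible case. They assume that the $f_n$ are uniformly bounded and that $\mathsf X$ is \emph{uniformly elliptic}: its one-step transition densities are bounded above and its two-step densities are bounded below. Our aim is to find out how much of these two assumptions is needed.

\subsection*{What survives without ellipticity}
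We use two mixing conditions. {\bf Dobrushin's condition} (D) asks that, for some $k$, the $k$-step kernels contract total variation uniformly. The weaker {\bf $\rho$-mixing condition} (R) asks for contraction in $L^2$.
\begin{enumerate}[$\circ$]
\item For bounded functionals, (D) can replace ellipticity in regimes (1) and (2). The obstructions are the same, and $V_N$ may grow arbitrarily slowly (Corollary~\ref{cor:llt}, Theorems~\ref{thm:L} and~\ref{thm:ld}).
\item In regime (1), (R) is enough, and boundedness can be replaced by a Lindeberg condition at the level $\eps\sqrt{V_N/\log\log V_N}$. A single formula covers the irreducible and reducible cases (Theorem~\ref{thm:main}, our main result).
\item In particular, bounded irreducible functionals of $\rho$-mixing chains satisfy the local limit theorem (LLT) as soon as $V_N/\bigl((\log N)^2\log\log\log N\bigr)\to\infty$.
\end{enumerate}

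\subsection*{What does not survive}
Both rates are optimal. The factor $\log\log V_N$ cannot be replaced by a smaller order of growth, even for independent summands, and the LLT can fail when $V_N\asymp(\log N)^2\log\log\log N$ (Theorem~\ref{thm:sharp}).

The formula of regime (3) is false under (D) alone, because an irreducible functional can become reducible after an arbitrarily small exponential tilt (Theorem~\ref{thm:ldfail}). It is true under the lower half of ellipticity. It is also true under a quantitative irreducibility condition whose exponent is optimal (Theorem~\ref{thm:ld}).

\subsection*{Notes and references}
\noindent{\bf Markov chains.} The closest work after \cite{DS} is that of Hafouta, Pathirana and Williams \cite{HPW}. They prove the non-lattice LLT for bounded functionals $f_n(X_n)$ under a one-step minorization $\pi_{n,n+1}(x,\cdot)\ge\gamma m_{n+1}$. Their non-lattice hypothesis is expressed through the measures $m_n$, and it comes with either a rate of divergence or a comparison between $V_N$ and $\sum\Var_{m_n}(f_n)$. They treat general $\phi$-mixing chains in a random environment with a periodic point.

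Merlev\`ede, Peligrad and Peligrad \cite{MPP1,MPP2} treat one-step $\psi$-mixing and lower $\psi$-mixing chains, with a logarithmic rate of divergence in the non-lattice hypothesis. Stationary $\rho$-mixing chains are treated in \cite{FHL}. Functionals of the whole path are treated in \cite{DH,H}, under regularity assumptions on the system.

\medskip\noindent{\bf Independent summands.} For unbounded summands see \cite{Roz,MS,Muk,D}. The conditions of Rozanov, of Mineka and Silverman, and of Dolgopyat make a fixed proportion of the variance come from values in a fixed bounded set. Gamkrelidze \cite{Gam} showed that the central limit theorem (CLT), asymptotic negligibility and asymptotic uniform distribution together do not imply the LLT. We have not found the $\log\log$ threshold in the literature, even in the independent case.

\medskip\noindent{\bf Scope.} We do not treat stable limits, vector valued or path dependent functionals, or Edgeworth expansions. In regime (3) we treat only small $c$, whereas under ellipticity \cite{DS} reaches a larger range. Chapter numbers in \cite{DS} refer to the arXiv version.

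\section{Structure constants and the essential range}

\noindent{\em We introduce structure constants that need no transition densities, and relate them to characteristic functions, reducibility and variance.}

\subsection{The basic setup}
The chain has state spaces $\fS_n$, kernels $\pi_{n,n+1}$, marginals $\mu_n$, and an arbitrary initial distribution. We identify a function $a_n$ on $\fS_n$ with $a_n(X_n)$, and a function $f_n$ on $\fS_n\times\fS_{n+1}$ with $f_n(X_n,X_{n+1})$. All functions are measurable. The mixing conditions are:
\begin{enumerate}
\item[(D)] There are $k\ge1$ and $0<\delta<1$ with $|\pi_{n,n+k}(x,A)-\pi_{n,n+k}(x',A)|\le\delta$ for all $n,x,x',A$.
\item[(R)] There are $k\ge1$ and $0<\rho<1$ with $|\Cov(u(X_n),v(X_{n+k}))|\le\rho\sqrt{\Var(u)\Var(v)}$ for all $n$ and all square integrable $u,v$.
\end{enumerate}
Uniform ellipticity implies (D) with $k=2$ \cite[Ch.~1]{DS}. Condition (D) implies (R) with $\rho=\sqrt\delta$ \cite[Lemma 4.1]{SV}. We assume (R) throughout. In this section $c,C>0$ depend only on $k$ and $\rho$.

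We recall the terminology of \cite{DS}. A functional is {\bf center-tight} if $S_N-c_N$ is tight for some constants $c_N$. Its {\bf algebraic range} $G_{alg}(\mathsf f)$ is the smallest closed subgroup of $\R$ such that each $f_n$ lies a.s.\ in one of its cosets. The {\bf essential range} $G_{ess}(\mathsf f)$ is the intersection of the groups $G_{alg}(\mathsf f')$ over all $\mathsf f'$ with $\mathsf f-\mathsf f'$ center-tight. The functional is {\bf irreducible} if $G_{ess}=G_{alg}$. For $G\subset\R$ let $G^\perp=\{x: xy\in2\pi\Z\text{ for all }y\in G\}$.

A {\bf phase} is a sequence $g=\{g_n\}$ of functions $g_n:\fS_n\to\{|z|=1\}$. Define the {\bf structure constants} by
$$e_n(\xi,g)=\|e^{i\xi f_n}g_{n+1}-g_n\|_2,\qquad d_n(\xi)^2=\inf_g\sum_{j=n}^{n+2k-1}e_j(\xi,g)^2,\qquad D_N(\xi)=\sum_{n=1}^Nd_n(\xi)^2 .$$
The {\bf co-range} is $H=\{\xi:D_\infty(\xi)<\infty\}$.

Clearly $d_n$ is even and $d_n^2\le 8k$. It does not change if we add to $f_n$ a constant or a gradient $a_{n+1}-a_n$. The constant phase shows that $d_n(\xi)\to0$ as $\xi\to0$. Multiplying phases gives $d_n(\xi+\eta)\le d_n(\xi)+d_n(\eta)$. So $d_n$ is continuous, $H$ is a group, and
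\begin{equation}\label{eq:sub}
d_n(\xi\pm\eta)^2\le2d_n(\xi)^2+2d_n(\eta)^2 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:char}
\begin{enumerate}[(a)]
\item For all $\xi$, $N$ and $v$, \ $|\E[e^{i\xi S_N}v(X_{N+1})]|\le Ce^{-cD_N(\xi)}\|v\|_2$.
\item For all $\xi$ and $m\geq 1$ there is a phase $g$ such that $\sum_{n=m}^Ne_n(\xi,g)^2\le C\bigl(1+\sum_{n=m}^Nd_n(\xi)^2\bigr)$ for all $N\ge m$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:red}
For every $h\in H$ there is a phase $g^h$ such that $e^{ihS_N}g^h_{N+1}$ converges in $L^2$ to a limit $Z_h$, and $|\E Z_h|\le Ce^{-cD_\infty(h)}$. If $\mathsf f$ is center-tight then $H=\R$. In all cases $G_{ess}=H^\perp$.
\end{theorem}

It follows that a functional with algebraic range $G\ne\{0\}$ is irreducible iff $H=G^\perp$. For $h=0$ we take $g^0\equiv1$ and $Z_0=1$.

\begin{theorem}\label{thm:var}
Suppose the $f_n$ are centered and square integrable, and let $x_n=\xi f_n$. For all $0<\kappa\le\frac12$ and $m\le N$,
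$$\Var\Bigl(\sum_{n=m}^Nx_n\Bigr)\le C+C\sum_{n=m}^N\Bigl(d_n(\xi)^2+\kappa^2\E x_n^2+\E[x_n^2;\,|x_n|>\kappa]\Bigr).$$
\end{theorem}

\subsection{Proofs}

\subsubsection{Consequences of mixing}
Let $U$ be a function of $X_1,\dots,X_n$ and $W$ a function of $X_{n+r},X_{n+r+1},\dots$, possibly complex valued. By (R) and the Markov property,
\begin{equation}\label{eq:mix}
|\E(UW)-\E U\,\E W|\le\rho^{\lfloor r/k\rfloor}\sqrt{\Var(U)\Var(W)} .
\end{equation}
Summing covariances gives, for functions $w_n(X_n,X_{n+1})$,
\begin{equation}\label{eq:varsum}
\Var\Bigl(\sum w_n\Bigr)\le C\sum\Var(w_n).
\end{equation}
Expanding $\Var(u-v)$ gives, for $u=u(X_n)$ and $v=v(X_{n+k})$, the Poincar\'e inequality
\begin{equation}\label{eq:poin}
\Var(u)+\Var(v)\le(1-\rho)^{-1}\|u-v\|_2^2 .
\end{equation}
If $\|u\|_2=1$ and $\omega=\E u/|\E u|$ (with $\omega=1$ when $\E u=0$), then
\begin{equation}\label{eq:const}
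\|u-\omega\|_2^2=2-2|\E u|\le2\Var(u).
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:char}}
(a) Define contractions $\mathcal L_j:L^2(\mu_{j+1})\to L^2(\mu_j)$ by $\mathcal L_ju=\E(e^{i\xi f_j}u(X_{j+1})|X_j)$. Fix $n$ and a unit vector $u_{n+2k}$. Put $u_j=\mathcal L_ju_{j+1}$ for $n\le j<n+2k$, and $\eps^2=1-\|u_n\|_2^2$. Since conditional expectations are orthogonal projections,
$$\sum_{j=n}^{n+2k-1}\|e^{i\xi f_j}u_{j+1}-u_j\|_2^2=\sum_{j=n}^{n+2k-1}\bigl(\|u_{j+1}\|_2^2-\|u_j\|_2^2\bigr)=\eps^2 .$$
So the moduli $|u_j|$ lie within $\sqrt{2k}\,\eps$ of one another in $L^2$. By \eqref{eq:poin} and \eqref{eq:const}, $|u_{n+2k}|$ lies within $C\eps$ of $1$, and hence so does every $|u_j|$.

Let $g_j=u_j/|u_j|$, with $g_j=1$ where $u_j=0$. Then $\|g_j-u_j\|_2\le C\eps$, so $d_n(\xi)^2\le C\eps^2$. As $u_{n+2k}$ was arbitrary,
$$\|\mathcal L_n\cdots\mathcal L_{n+2k-1}\|^2\le1-c\,d_n(\xi)^2 .$$
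Multiply these bounds over the $n\le N-2k+1$ in the residue class mod $2k$ that has the largest sum of $d_n^2$. Since $d_n^2\le 8k$, we get $\|\mathcal L_1\cdots\mathcal L_N\|\le Ce^{-cD_N(\xi)}$. Finally, $\E[e^{i\xi S_N}v]=\E[\mathcal L_1\cdots\mathcal L_Nv]$.

(b) For $j\ge0$ let $t_j=m+jk$, and choose a phase $g^{(j)}$ with
$$\eps_j^2:=\sum_{n=t_j}^{t_j+2k-1}e_n(\xi,g^{(j)})^2\le d_{t_j}(\xi)^2+2^{-j}.$$
Fix $j\geq1$ and put $w_n=g_n^{(j-1)}\overline{g_n^{(j)}}$. The factors $e^{i\xi f_n}$ cancel, so
$$\|w_{n+1}-w_n\|_2\le e_n(\xi,g^{(j-1)})+e_n(\xi,g^{(j)})\le\eps_{j-1}+\eps_j\qquad(t_j\le n<t_j+k).$$
By \eqref{eq:poin} and \eqref{eq:const}, $w_{t_j}$ lies within $C(\eps_{j-1}+\eps_j)$ of a unimodular constant. Multiplying $g^{(1)},g^{(2)},\dots$ in turn by constants, we make all these constants equal to $1$.

Now let $g_m=g^{(0)}_m$, and $g_n=g^{(j)}_n$ for $t_j<n\le t_{j+1}$. Then $e_n(\xi,g)\le C(\eps_{j-1}+\eps_j)$ for $t_j\le n<t_{j+1}$, where $\eps_{-1}=0$. Square and sum. \qed

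\subsubsection{Proof of Theorem \ref{thm:red}}
Let $h\in H\setminus\{0\}$. Theorem~\ref{thm:char}(b) gives a phase $g_n=e^{i\alpha_n}$, $|\alpha_n|\le\pi$, with $\sum e_n(h,g)^2<\infty$. Write $e^{ihf_n}g_{n+1}\bar g_n=e^{iw_n}$ with $|w_n|\le\pi$. Then $\sum\E w_n^2<\infty$, so $\sum(w_n-\E w_n)$ converges in $L^2$ by \eqref{eq:varsum}. With $g^h_n=g_n\exp(-i\sum_{j<n}\E w_j)$,
$$e^{ihS_N}g^h_{N+1}=g_1\exp\Bigl(i\sum_{n\le N}(w_n-\E w_n)\Bigr),$$
and this converges in $L^2$. The bound on $\E Z_h$ follows from Theorem~\ref{thm:char}(a).

The functional $h^{-1}(w_n+\alpha_n-\alpha_{n+1})$ has sums of bounded variance, so it is center-tight. It differs from $f_n$ by an element of $(2\pi/h)\Z$. Hence $G_{ess}\subset H^\perp$.

If $\mathsf f$ is center-tight, then $|\E e^{i\xi S_N}|\ge\frac12$ for all $N$ and all $\xi$ near zero. By Theorem~\ref{thm:char}(a), $H$ contains a neighborhood of zero, so $H=\R$.

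Finally, suppose $\mathsf f-\mathsf f'$ is center-tight. At every $h\in G_{alg}(\mathsf f')^\perp$, the functionals $\mathsf f$ and $\mathsf f-\mathsf f'$ have the same structure constants, so $h\in H$. Hence $G_{alg}(\mathsf f')\supset H^\perp$, and $G_{ess}\supset H^\perp$. \qed

\subsubsection{Proof of Theorem \ref{thm:var}}
Take $g$ from Theorem~\ref{thm:char}(b). Let $\Delta_j=|e^{ix_j}g_{j+1}-g_j|$, $e_j=\|\Delta_j\|_2$ and $\beta_j=\E[x_j^2;|x_j|>\kappa]$. For $m\le n\le N-k+1$ put
$$b_n=\sum_{j=n}^{n+k-1}(\beta_j+e_j^2),\qquad s_n^2=\sum_{j=n}^{n+k-1}(\E x_j^2+e_j^2),\qquad q_n=\kappa^2s_n^2+b_n .$$
Note that $s_n^2\le k\kappa^2+b_n$.

\step{Step 1.} {\em There are unimodular constants $\omega_n$ with $\Prob(|g_n-\omega_n|>1)\le Cq_n$.}

We have $|g_{j+1}-g_j|\le|x_j|+\Delta_j$. By \eqref{eq:poin} and \eqref{eq:const} there is $\omega_n$ with $\|g_j-\omega_n\|_2\le Cs_n$ for $n\le j\le n+k$. Let $A$ be the event that $|g_j-\omega_n|>\frac12$ for one of these $j$. Then $\Prob(A)\le Cs_n^2$.

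To gain the factor $\kappa^2$, we apply \eqref{eq:poin} a second time, to $\psi_j=(|g_j-\omega_n|-\frac12)^+$. These functions vanish off $A$, so $|\psi_{j+1}-\psi_j|\le(|x_j|+\Delta_j)1_A$. Since $\E[x_j^2;A]\le\kappa^2\Prob(A)+\beta_j$, we obtain $\Var(\psi_n)\le Cq_n$. Also
$$(\E\psi_n)^2\le4\Prob(A)^2\le Cs_n^2\,\Prob(A)\le C\bigl(k\kappa^2\Prob(A)+b_n\bigr)\le Cq_n .$$
So $\E\psi_n^2\le Cq_n$, and Chebyshev's inequality gives the step.

\step{Step 2.} Write $g_n=\omega_ne^{i\theta_n}$ and $\omega_n\bar\omega_{n+1}=e^{i\gamma_n}$ with $|\theta_n|,|\gamma_n|\le\pi$. For $m\le n\le N-k$ let
$$w_n=x_n+\theta_{n+1}-\theta_n-\gamma_n,\qquad\text{so that}\qquad|e^{iw_n}-1|=\Delta_n .$$
Let $B_n$ be the event that $|g_n-\omega_n|>1$, or $|g_{n+1}-\omega_{n+1}|>1$, or $|x_n|>\frac12$. By Step 1 and $\Prob(|x_n|>\frac12)\le4\beta_n$, we have $\Prob(B_n)\le C(q_n+q_{n+1})$.

Off $B_n$ we have $|\theta_n|,|\theta_{n+1}|\le\frac\pi3$. Hence $|w_n|\le\frac{5\pi}3+\frac12<2\pi$, and therefore $|w_n|\le C\Delta_n$. On $B_n$ we have $|w_n|\le|x_n|+3\pi$, and $\E[x_n^2;B_n]\le\Prob(B_n)+\beta_n$. Thus $\E w_n^2\le C(q_n+q_{n+1})$.

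The $\theta_n$ are bounded and telescope. So by \eqref{eq:varsum}, $\Var(\sum_{n=m}^{N-k}x_n)\le C+C\sum q_n$. Each of the at most $k$ remaining terms has $\E x_j^2\le1+\beta_j$. It remains to insert the bound on $\sum e_j^2$ from Theorem~\ref{thm:char}(b). \qed

\subsection{Notes and references}
The operators $\mathcal L_j$ go back to Nagaev \cite{Nag}. The scheme of structure constants, co-range and reduction is that of \cite{DS}. There the constants are built from bridge distributions, which use ellipticity. The idea that a non-contracting block of operators produces an approximate coboundary also appears in \cite{DH}. Passing from $u_j$ to $u_j/|u_j|$ with the help of a spectral gap is the mechanism of the Cheeger inequality for connection Laplacians \cite{BSS}.

\section{The local limit theorem for $\rho$-mixing chains}

\noindent{\em We prove the LLT in the regime of local deviations, for irreducible and reducible functionals at once.}

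\subsection{Main results}
Boundedness is replaced by the following condition.
\begin{enumerate}
\item[(L)] The $f_n$ are square integrable and $V_N\to\infty$. There are centered functions $a_n(X_n)$ with $\max_{n\le N+1}\|a_n\|_2^2=o(V_N)$ such that $y_n:=f_n-\E f_n+a_{n+1}-a_n$ satisfy $\sum_{n\le N}\E y_n^2=O(V_N)$ and
\begin{equation}\label{eq:lind}
\sum_{n\le N}\E\Bigl[y_n^2;\ |y_n|>\eps\sqrt{V_N/\log\log V_N}\,\Bigr]=o(V_N)\qquad\text{for every }\eps>0 .
\end{equation}
\end{enumerate}
For independent summands take $a_n=0$. Then \eqref{eq:lind} follows from the hypothesis of Kolmogorov's law of the iterated logarithm.

Let $\wh\phi(\xi)=\int e^{-i\xi u}\phi(u)\,du$. Let $\mathcal T$ be the space of Schwartz functions $\phi$ such that $\wh\phi$ has compact support. Put
$$\Gamma_N(z)=\exp\bigl(-(z-\E S_N)^2/2V_N\bigr).$$
Below, $v_N$ denotes an arbitrary function of $X_{N+1}$ with $|v_N|\le1$, and all error terms are uniform in $z\in\R$.

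\begin{theorem}\label{thm:main}
Assume {\rm(R)} and {\rm(L)}. Then $H$ is countable, and $\sum_{h\in H\cap I}|\E Z_h|<\infty$ for every compact interval $I$. For every $\phi\in\mathcal T$,
\begin{equation}\label{eq:main}
\sqrt{2\pi V_N}\;\E[\phi(S_N-z)v_N]=\Gamma_N(z)\sum_{h\in H}\wh\phi(h)\,e^{-ihz}\,\E(Z_h)\,\E\bigl(\overline{g^h_{N+1}}\,v_N\bigr)+o(1).
\end{equation}
\end{theorem}

For $G=\R$ let $m_G$ be Lebesgue measure, and for $G=t\Z$, $t>0$, let it be $t$ times counting measure. Set $\phi_G(x)=\int_G\phi(x+u)\,m_G(du)$.

\begin{corollary}\label{cor:llt}
Assume {\rm(R)} and {\rm(L)}.
\begin{enumerate}[(a)]
\item If $H$ is discrete and $G=G_{ess}$, then for every $\phi\in C_c(\R)$,
\begin{equation}\label{eq:disc}
\sqrt{2\pi V_N}\;\E[\phi(S_N-z)v_N]=\Gamma_N(z)\,\E[\phi_G(S_N-z)v_N]+o(1).
\end{equation}
\item If $\mathsf f$ is irreducible with algebraic range $\R$, then for all $a<b$,
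\begin{equation}\label{eq:nonlat}
\sqrt{2\pi V_N}\;\Prob[S_N-z\in(a,b)]=(b-a)\Gamma_N(z)+o(1).
\end{equation}
If $\mathsf f$ is irreducible with algebraic range $t\Z$, then $\sqrt{2\pi V_N}\,\Prob[S_N=z]=t\,\Gamma_N(z)+o(1)$ for $z$ in the coset of $t\Z$ that carries $S_N$.
\item Whether or not $\mathsf f$ is irreducible, \eqref{eq:nonlat} holds for all $a<b$ iff $\E e^{i\xi S_N}\to0$ for all $\xi\ne0$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:L}
Assume {\rm(R)}. Condition {\rm(L)} holds in each of the following cases:
\begin{enumerate}[(i)]
\item {\rm(D)} holds, $\mathsf f$ is uniformly bounded, and $\mathsf f$ is not center-tight;
\item $\{f_n^2\}$ is uniformly integrable and $\liminf V_N/N>0$;
\item $\mathsf f$ is uniformly bounded and $V_N/\bigl((\log N)^2\log\log\log N\bigr)\to\infty$.
\end{enumerate}
In case (i) the co-range is discrete. Under {\rm(D)}, a uniformly bounded functional is center-tight iff $V_N$ is bounded.
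\end{theorem}

Case (i) removes ellipticity from the local regime of \cite{DS}. To recover the form given there in the reducible case $G_{ess}=t\Z$, take $h=2\pi/t$ and write $g^h_{N+1}=e^{-ihb_N}$ with $b_N(X_{N+1})\in[0,t)$. Then $S_N-b_N$ converges in probability mod $t$ to a random variable $\mathfrak F$. Condition (L) is preserved by adding a bounded gradient, so \eqref{eq:disc} gives
$$\sqrt{2\pi V_N}\;\E\phi(S_N-b_N-z)=\Gamma_N(z)\,t\sum_{m\in\Z}\E\phi(mt+\mathfrak F-z)+o(1).$$
Under (D), a change of initial distribution changes $d_n^2$ by $O(\delta^{n/k})$, so it does not affect $H$.

\subsection{Proofs}
Constants may now depend on $(\mathsf X,\mathsf f)$.

\subsubsection{Martingales and the central limit theorem}
Let $w_j(X_j,X_{j+1})$ be centered. Interpolating between $L^2$ and $L^\infty$ (Riesz--Thorin) gives
\begin{equation}\label{eq:Lp}
\|\E(w_j|X_n)\|_p\le2\rho^{\frac2p\lfloor(j-n)/k\rfloor}\|w_j\|_p\qquad(j\ge n,\ 2\le p<\infty).
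\end{equation}
Under (D) we also have $\|\E(w_j|X_n)\|_\infty\le2\delta^{\lfloor(j-n)/k\rfloor}\|w_j\|_\infty$. When $\sup_j\|w_j\|_2<\infty$, set
\begin{equation}\label{eq:gordin}
a_n=\sum_{j\ge n}\E(w_j|X_n),\qquad m_0=a_1,\qquad m_n=w_n+a_{n+1}-a_n\quad(n\geq1).
\end{equation}
The $m_n$ are martingale differences for $\sigma(X_1,\dots,X_{n+1})$. If $w_j=0$ for $j>N$, then $\sum_{n=1}^Nw_n=\sum_{n=0}^Nm_n$.

\begin{lemma}\label{lem:clt}
For each $N$, take a chain satisfying {\rm(R)} with fixed $k,\rho$, and centered functions $w_n(X_n,X_{n+1})$, $n\le N$, which may depend on $N$. Suppose that $\sum\E w_n^2=O(1)$, that $\Var(\sum w_n)\to1$, and that $\sum\E[w_n^2;|w_n|>\eps]\to0$ for every $\eps>0$. Then $\sum w_n$ converges in law to the standard Gaussian.
\end{lemma}
\begin{proof}
Truncate $w_n$ at a level $\eps_N$ that tends to zero slowly, and recenter. By \eqref{eq:varsum} the sum changes by $o(1)$ in $L^2$. We may therefore assume that $\sum\E w_n^4\to0$.

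By \eqref{eq:Lp} and Young's inequality, the differences \eqref{eq:gordin} satisfy $\sum\E m_n^4\le C\sum\E w_n^4\to0$. Hence $\max|m_n|\to0$ in $L^2$. Moreover $\E\sum m_n^2\to1$, and $\Var(\sum m_n^2)\to0$ by \eqref{eq:varsum}. So $\sum m_n^2\to1$ in probability. These two limits are the hypotheses of McLeish's martingale CLT \cite{McL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
In case (ii) take $a_n=0$. In the other cases apply \eqref{eq:gordin} to $w_n=f_n-\E f_n$, so that $y_n=m_n$. The $y_n$ are orthogonal and $\sup\|a_n\|_2<\infty$. So $U_N:=\sum_{n\le N}\E y_n^2$ satisfies $\sqrt{U_N}=\sqrt{V_N}+O(1)$. In particular $V_N$ is bounded or tends to infinity, and in the first case $\mathsf f$ is center-tight.

Under (D) the $y_n$ are uniformly bounded, so $V_N\to\infty$ implies (L). Apply Theorem~\ref{thm:var} to $\{y_n\}$ with $\kappa=\eta_0\sup_n\|y_n\|_\infty$ and $\eta_0$ small. This gives
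\begin{equation}\label{eq:quad}
D_N(\eta)\ge c\,\eta^2V_N-C\qquad(|\eta|\le\eta_0).
\end{equation}
So if $V_N\to\infty$ then $H$ is discrete, and $\mathsf f$ is not center-tight by Theorem~\ref{thm:red}.

In case (iii), \eqref{eq:Lp} gives $\|y_n\|_p\le Cp$ for all $p\ge2$. Hence $\E[y_n^2;|y_n|>s]\le Ce^{-cs}$. The growth hypothesis implies $\sqrt{V_N/\log\log V_N}/\log N\to\infty$. So the sum in \eqref{eq:lind} tends to zero.
\end{proof}

For the rest of this section assume (L), and let $U_N=\sum_{n\le N}\E y_n^2$. By (L) and \eqref{eq:varsum},
$$\Var\Bigl(\sum_{n\le N}y_n\Bigr)\sim V_N\asymp U_N,\qquad\max_{n\le N}\bigl(\E y_n^2+\Var f_n\bigr)=o(V_N),\qquad U_{N+1}\sim U_N .$$
By Lemma~\ref{lem:clt}, $\wh S_N:=(S_N-\E S_N)/\sqrt{V_N}$ is asymptotically standard Gaussian.

\subsubsection{Counting resonances}
Let $q\geq 2$ be an integer, and let $N_i$ be the least $N$ with $U_N\ge q^{2i}$. Then $U_{N_i}\sim q^{2i}$. By the triangle inequality in $L^2$, we can fix $q$ so large that for all large $i$,
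\begin{equation}\label{eq:block}
\Var\Bigl(\sum_{N_{i-1}<n\le N_i}y_n\Bigr)\ge c\,q^{2i}.
\end{equation}
Put $\Delta_i=D_{N_i}-D_{N_{i-1}}$.

\begin{lemma}\label{lem:scale}
There are $c_0,C_0>0$ with the following property. For every $M>0$ and all $i\ge i_0(M)$,
$$\Delta_i(\eta)\ge c_0q^{2i}\eta^2-C_0\qquad\text{whenever }\ |\eta|\le r_i:=Mq^{-i}\sqrt{\log i}.$$
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:var} to $x_n=\eta y_n$, $N_{i-1}<n\le N_i$. Fix $\kappa$, independent of $M$, so small that the term with $\kappa^2$ is at most a quarter of the lower bound $cq^{2i}\eta^2$ given by \eqref{eq:block}. Since $\log\log V_{N_i}\sim\log i$, the inequality $|\eta y_n|>\kappa$ forces $|y_n|>\eps\sqrt{V_{N_i}/\log\log V_{N_i}}$ for some $\eps=\eps(M)>0$. By \eqref{eq:lind}, the last term in Theorem~\ref{thm:var} is then $o(q^{2i})\eta^2$.
\end{proof}

The lemma controls each block only on a shrinking range of frequencies. The next proposition combines all the scales.

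\begin{proposition}\label{prop:int}
For every $a>0$ and every compact interval $I$, \ $\displaystyle\sup_N\sqrt{V_N}\int_Ie^{-aD_N(\xi)}d\xi<\infty$.
\end{proposition}
\begin{proof}
Choose $M$ with $c_0M^2q^{-2}=32/a$. By Lemma~\ref{lem:scale} there is $i_0$ such that for $i\ge i_0$ we have $r_i/q\le r_{i+1}<r_i$ and
$$\Delta_i(\eta)>(16/a)\log i\qquad(r_{i+1}<|\eta|\le r_i).$$
Call $i$ \emph{costly} for $\xi$ if $\Delta_i(\xi)>(4/a)\log i$. By \eqref{eq:sub},
\begin{equation}\label{eq:gap}
\text{if $i$ is costly neither for $\xi$ nor for $\xi'$, then }|\xi-\xi'|\notin(r_{i+1},r_i].
\end{equation}
We may assume that $|I|\le r_{i_0}$ and that $N_j\le N<N_{j+1}$ with $j\ge i_0$. For $B\subset\{i_0,\dots,j\}$, let $E_B$ be the set of $\xi\in I$ whose costly indices in this range are exactly those in $B$.

\step{Claim.} {\em $E_B$ is covered by at most $q^{|B|}$ intervals of length at most $r_j$.}

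Proceed by induction on $i$, and consider a subset of $E_B$ of diameter at most $r_i$. If $i\notin B$, its diameter is at most $r_{i+1}$, by \eqref{eq:gap}. If $i\in B$, cut it into $q$ parts of diameter at most $r_i/q\le r_{i+1}$. This proves the claim.

\medskip
Let $J$ be a compact interval of length at most $r_j$, and let $\xi^*$ minimize $D_N$ on $J$. By \eqref{eq:sub} and Lemma~\ref{lem:scale}, for $\xi\in J$,
$$4D_N(\xi)\ge D_N(\xi-\xi^*)\ge c_0q^{2j}(\xi-\xi^*)^2-C_0 .$$
Hence $\int_Je^{-aD_N/2}\le Cq^{-j}$. On $E_B$ we also have $e^{-aD_N/2}\le\prod_{i\in B}i^{-2}$. Therefore
$$\int_Ie^{-aD_N}\le Cq^{-j}\sum_Bq^{|B|}\prod_{i\in B}i^{-2}\le Cq^{-j}\prod_{i\ge1}(1+qi^{-2}).$$
The product converges, and $V_N\asymp q^{2j}$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $I\ni0$ be a compact interval.
\begin{enumerate}[(a)]
\item $\sum_{h\in H\cap I}e^{-aD_\infty(h)}<\infty$ for every $a>0$. In particular, $F_\lambda=\{h\in I:D_\infty(h)\le\lambda\}$ is finite for every $\lambda>0$.
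\item For every $\lambda>0$ there is $R_\lambda$ such that, for large $N$, each $\xi\in I$ with $D_N(\xi)\le\lambda$ lies within $R_\lambda/\sqrt{V_N}$ of $F_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The constant phase for $\{y_n\}$ gives $D_N(\eta)\le2k\eta^2U_{N+2k}$. So $D_N(h+\eta)\le2D_\infty(h)+C$ for $|\eta|\le V_N^{-1/2}$. For any finite set of $h$ these neighborhoods are eventually disjoint. Apply Proposition~\ref{prop:int} with $a/2$ on a slightly larger interval.

(b) Choose $b$ with $c_0b^2q^{-2}-C_0>4\lambda$. By Lemma~\ref{lem:scale} there is $i_1$ such that $\Delta_i(\eta)>4\lambda$ whenever $i\ge i_1$ and $bq^{-i-1}<|\eta|\le bq^{-i}$. So if $N_j\le N<N_{j+1}$, then
$$D_N(\eta)>4\lambda\qquad(bq^{-j-1}<|\eta|\le bq^{-i_1}).$$
The compact sets $\{\xi\in I:D_N(\xi)\le\lambda\}$ decrease to $F_\lambda$. For large $N$, each of their points $\xi$ therefore lies within $bq^{-i_1}$ of some $h\in F_\lambda$. By \eqref{eq:sub}, $D_N(\xi-h)\le4\lambda$. Hence $|\xi-h|\le bq^{-j-1}\leq R_\lambda/\sqrt{V_N}$.
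\end{proof}

\subsubsection{Fourier inversion}
Write $\beta_N(h)=\E(Z_h)\,\E(\overline{g^h_{N+1}}v_N)$.

\begin{lemma}\label{lem:dec}
For all $h\in H$ and $s\in\R$, \ $\E[e^{ihS_N}e^{is\wh S_N}v_N]=\beta_N(h)e^{-s^2/2}+o(1)$.
\end{lemma}
\begin{proof}
Fix $m$ and $r$, and let $Z^{(m)}=e^{ihS_m}g^h_{m+1}$. By Theorem~\ref{thm:red}, replacing $e^{ihS_N}$ by $Z^{(m)}\overline{g^h_{N+1}}$ costs at most $\|Z^{(m)}-Z_h\|_2+o(1)$.

Next delete the first $m+r$ and the last $r$ summands of $\wh S_N$. This changes $\wh S_N$ by $o(1)$ in $L^2$, and leaves a sum $\wh S'_N$. The variables $Z^{(m)}$, $e^{is\wh S'_N}$ and $\overline{g^h_{N+1}}v_N$ depend on stretches of time that are $r$ apart. By \eqref{eq:mix}, the expectation of their product factorizes up to an error $2\rho^{\lfloor r/k\rfloor}$. By the CLT, $\E e^{is\wh S'_N}\to e^{-s^2/2}$. Let $N\to\infty$, and then $m,r\to\infty$.
\end{proof}

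\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $H$ follow from Lemma~\ref{lem:res}(a) and Theorem~\ref{thm:red}. Let $I\ni0$ be a compact interval containing the support of $\wh\phi$. The left side of \eqref{eq:main} equals
$$\sqrt{\frac{V_N}{2\pi}}\int\wh\phi(\xi)e^{-i\xi z}\,\E[e^{i\xi S_N}v_N]\,d\xi .$$
Fix $\lambda$ and $R\ge R_\lambda$. The points of $I$ farther than $R/\sqrt{V_N}$ from $F_\lambda$ have $D_N>\lambda$. By Theorem~\ref{thm:char}(a) and Proposition~\ref{prop:int}, they contribute at most
$$Ce^{-c\lambda/2}\sqrt{V_N}\int_Ie^{-cD_N/2}\le C'e^{-c\lambda/2}.$$
Near $h\in F_\lambda$ substitute $\xi=h+s/\sqrt{V_N}$, and put $\zeta=(z-\E S_N)/\sqrt{V_N}$. By Lemma~\ref{lem:dec} and bounded convergence, the contribution of $|s|\le R$ is
$$\wh\phi(h)e^{-ihz}\beta_N(h)\,\frac1{\sqrt{2\pi}}\int_{-R}^Re^{-is\zeta-s^2/2}ds+o(1),$$
uniformly in $z$. Let $N\to\infty$, then $R\to\infty$, and then $\lambda\to\infty$. The terms of \eqref{eq:main} with $h\notin F_\lambda$ are controlled by the tail of $\sum_{h\in H\cap I}|\E Z_h|$.
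\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:llt}]
Lemma~\ref{lem:dec} with $s=0$ gives $\beta_N(h)=\E[e^{ihS_N}v_N]+o(1)$. If $H$ is discrete, then $H=G^\perp$, and Poisson summation gives $\phi_G(x)=\sum_{h\in H}\wh\phi(h)e^{ihx}$ for $\phi\in\mathcal T$. This proves \eqref{eq:disc} for $\phi\in\mathcal T$.

Let $\|\phi\|_*=\sum_{m\in\Z}\sup_{[m,m+1]}|\phi|$. Apply \eqref{eq:main} to a function $\chi\in\mathcal T$ with $\chi\ge1_{[0,1]}$. We get $\sqrt{V_N}\,\Prob[S_N-z\in[0,1]]\le C$, and hence
\begin{equation}\label{eq:wiener}
\sqrt{V_N}\,\E|\phi(S_N-z)|\le C\|\phi\|_* .
\end{equation}
Also $\sup|\phi_G|\le C\|\phi\|_*$. The spaces $\mathcal T$ and $C_c(\R)$ have the same closure in the norm $\|\cdot\|_*$, as one sees by cutting off and by convolving with an approximate identity from $\mathcal T$. This proves (a). Part (b) follows by sandwiching $1_{(a,b)}$, or by taking $\phi$ supported in $(-t,t)$.

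For (c), take $v_N=1$. By \eqref{eq:wiener}, \eqref{eq:nonlat} holds for all intervals iff, for every $\phi\in\mathcal T$, the terms with $h\ne0$ in \eqref{eq:main} have total contribution $o(1)$. If $\E e^{i\xi S_N}\to0$ for all $\xi\ne0$, this holds by dominated convergence.

Conversely, let $h_0\in H\setminus\{0\}$. Take $z=\E S_N$ and $|\wh\phi|\le1=\wh\phi(h_0)$, with $\wh\phi$ supported in a small neighborhood $J$ of $h_0$. Then $\limsup|\beta_N(h_0)|\le\sum_{h\in H\cap J,\,h\ne h_0}|\E Z_h|$, which is arbitrarily small. So $\E e^{ih_0S_N}\to0$. For $\xi\notin H$ use Theorem~\ref{thm:char}(a).
\end{proof}

\subsection{Notes and references}
The decomposition \eqref{eq:gordin} is Gordin's \cite{Gor}. Lemma~\ref{lem:clt} is known; see \cite{Ut,Pel}. Comparing a frequency with the best frequency in a short interval is a device of \cite[Ch.~4]{DS}. Proposition~\ref{prop:int} carries this out on all scales at once. The divergence condition of \cite{HPW} implies that $\E e^{i\xi S_N}\to0$ for $\xi\neq0$. So Corollary~\ref{cor:llt}(c) also shows that their variance comparison is not needed for the LLT.

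\section{Moderate and large deviations}

\noindent{\em Under Dobrushin's condition we control the tilted chain, and obtain the LLT far from the mean.}

\subsection{Main results}
Assume (D) and $|f_n|\le K$. Let $\mathsf f$ be irreducible with algebraic range $G=\R$ or $G=t\Z$, $t>0$. Then $H=G^\perp$ and $V_N\to\infty$. Put $\Lambda_N(\tau)=\log\E e^{\tau S_N}$. Let $z_N$ lie in the coset of $G$ that carries $S_N$, and put $\eta_N=(z_N-\E S_N)/V_N$.

\begin{theorem}\label{thm:ld}
There is $c_*>0$ such that for $|\eta_N|\le c_*$ the equation $\Lambda_N'(\tau_N)=z_N$ has a unique solution, and
$$\tau_N=\eta_Ne^{O(\eta_N)},\qquad\Lambda_N''(\tau_N)=V_Ne^{O(\eta_N)},\qquad\mathcal I_N:=\tau_Nz_N-\Lambda_N(\tau_N)=\tfrac12V_N\eta_N^2e^{O(\eta_N)} .$$
For every $\phi\in C_c(\R)$, the formula
\begin{equation}\label{eq:ld}
\E\phi(S_N-z_N)=\frac{e^{-\mathcal I_N}}{\sqrt{2\pi\Lambda_N''(\tau_N)}}\Bigl(\int_G\phi(u)e^{-\tau_Nu}\,m_G(du)+o(1)\Bigr)
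\end{equation}
holds in each of the following cases:
\begin{enumerate}[(a)]
\item $\eta_N\to0$;
\item $|\eta_N|\le c_*$, and there is $\eps>0$ with $\pi_{n,n+k}(x,\cdot)\ge\eps\mu_{n+k}$ for all $n,x$;
\item there is $p>2$ with $\sum_nd_n(\xi)^p=\infty$ for all $\xi\notin G^\perp$, and $|\eta_N|\le c_*(p)$, a small positive constant.
\end{enumerate}
\end{theorem}

Indicators of intervals are reached by sandwiching. Irreducibility is the divergence condition in (c) with $p=2$. Theorem~\ref{thm:ldfail} shows that this exponent is not enough.

\subsection{Proofs}
Let $\wt\Prob=e^{\tau S_N-\Lambda_N(\tau)}\Prob$. A tilde marks objects computed for $\wt\Prob$. All constants are uniform in $N$ and in $|\tau|\le\tau_0$.

\begin{lemma}\label{lem:tilt}
If $\tau_0$ is small, then $\mathsf X$ is a Markov chain under $\wt\Prob$, and:
\begin{enumerate}[(a)]
\item Its initial law and its kernels have densities $e^{O(\tau)}$ with respect to the original ones, and it satisfies {\rm(D)} with constant $(1+\delta)/2$.
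\item $\wt V_N=\Lambda_N''(\tau)=V_Ne^{O(\tau)}$.
\item $\wt d_n(\xi)^2\ge c\,d_n(\xi)^{2+C|\tau|}$. In case (b) of Theorem~\ref{thm:ld}, $\wt d_n(\xi)^2\ge c\,d_n(\xi)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $u_n(x)=\E(\exp(\tau\sum_{j=n}^Nf_j)|X_n=x)$, so that $u_n=1$ for $n>N$. The tilted initial law has density $u_1/\E u_1$. The tilted kernels have densities $e^{\tau f_n(x,y)}u_{n+1}(y)/u_n(x)$ for $n\le N$, and the later kernels are unchanged.

Put $1+w_n=\sup u_n/\inf u_n$. The kernel $\pi_{n,n+k}$ contracts oscillations by the factor $\delta$, so
$$1+w_n\le e^{2kK|\tau|}(1+\delta w_{n+k}).$$
For small $\tau_0$, backward induction gives $w_n\le C|\tau|$. So each density above has logarithmic oscillation $O(\tau)$. As it integrates to $1$, it equals $e^{O(\tau)}$. The $k$-step kernels therefore move by $O(\tau)$ in total variation, which gives (D).

(b) Apply \eqref{eq:gordin} under $\wt\Prob$, with $w_n=f_n-\wt\E f_n$ for $n\le N$ and $w_n=0$ for $n>N$. By (a), the $m_n$ are uniformly bounded. We have $\Lambda_N''=\sum\wt\E m_n^2$ and
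$$\Lambda_N'''=\sum_n\wt\E m_n^3+3\sum_{i<j}\wt\E(m_im_j^2).$$
By \eqref{eq:mix}, $|\wt\E(m_im_j^2)|\le C\theta^{j-i}(\wt\E m_i^2\,\wt\E m_j^2)^{1/2}$ for some $\theta<1$. Hence $|\Lambda_N'''|\le C\Lambda_N''$. Integrate from $0$ to $\tau$.

(c) Let $F\in[0,1]$ be a function of $X_n,\dots,X_{n+2k}$ with $\E F>0$. Take the least multiple $\ell$ of $k$ with $\delta^{\ell/k}\le\frac12\E F$. If $\ell<n$, then (D) gives $\E(F|X_{n-\ell}=x)\ge\frac12\E F$ for every $x$. Changing $\ell+2k$ kernels, we obtain from (a)
$$\wt\E F\ge\tfrac12e^{-C|\tau|(\ell+2k)}\,\E F\ge c\,(\E F)^{1+C'|\tau|}.$$
If $\ell\ge n$, the same bound follows by changing the initial law and the first $n+2k-1$ kernels. In case (b) of the theorem we may take $\ell=k$, with $\eps$ in place of $\frac12$, and we get $\wt\E F\ge c\,\E F$.

Apply this to $F=\frac1{8k}\sum_{j=n}^{n+2k-1}|e^{i\xi f_j}g_{j+1}-g_j|^2$, and take the infimum over $g$.
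\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
The estimates on $\tau_N$ and on $\mathcal I_N=\int_0^{\tau_N}s\Lambda_N''(s)\,ds$ follow by integrating Lemma~\ref{lem:tilt}(b). From now on take $\tau=\tau_N$, so that $\wt\E S_N=z_N$.

\step{Step 1.} {\em $\wt D_N\to\infty$ uniformly on compact subsets of $\R\setminus G^\perp$.}

By Dini's theorem, a series of non-negative continuous functions that diverges everywhere on a compact set diverges uniformly there. With Lemma~\ref{lem:tilt}(c) this settles case (b). It also settles case (c), once $C|\tau_N|\le p-2$. In case (a), for fixed $m$, $\sum_{n\le m}d_n^{2+C|\tau_N|}\to D_m$ uniformly on compact sets. So $\wt D_N\ge cD_m-o(1)$, and we let $m\to\infty$.

\step{Step 2.} {\em $\sqrt{2\pi\wt V_N}\;\wt\E\phi(S_N-z_N)\to\phi_G(0)$ for every $\phi\in C_c(\R)$.}

Apply Theorem~\ref{thm:var} to the bounded differences $m_n$ from the proof of Lemma~\ref{lem:tilt}(b). As in \eqref{eq:quad}, $\wt D_N(\eta)\ge c\eta^2\wt V_N-C$ for $|\eta|\le\eta_0$. Let $J$ be a compact interval of length at most $\eta_0$, and let $\xi^*$ minimize $\wt D_N$ on $J$. By \eqref{eq:sub},
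$$\wt D_N(\xi)\ge\tfrac12\wt D_N(\xi^*)+\tfrac18\wt D_N(\xi-\xi^*)\qquad(\xi\in J).$$
So by Theorem~\ref{thm:char}(a),
\begin{equation}\label{eq:J}
\sqrt{\wt V_N}\int_J|\wt\E e^{i\xi S_N}|\,d\xi\le Ce^{-c\wt D_N(\xi^*)}.
\end{equation}
By Step 1 this tends to zero when $J\cap G^\perp=\varnothing$.

For $h\in G^\perp$ we have $e^{ih(S_N-z_N)}=1$ a.s. Hence, at $\xi=h+s\wt V_N^{-1/2}$, Lemma~\ref{lem:clt} applied to $m_n\wt V_N^{-1/2}$ gives $\wt\E e^{i\xi(S_N-z_N)}\to e^{-s^2/2}$. The convergence is dominated by $Ce^{-cs^2}$ for $|\xi-h|\le\eta_0$. Fourier inversion now gives the limit $\sum_{h\in G^\perp}\wh\phi(h)=\phi_G(0)$ for $\phi\in\mathcal T$. Inequality \eqref{eq:J} yields \eqref{eq:wiener} for $\wt\Prob$, which extends the result to $C_c(\R)$.

\step{Step 3.} By the definition of $\wt\Prob$,
$$\E\phi(S_N-z_N)=e^{-\mathcal I_N}\,\wt\E\bigl[e^{-\tau_N(S_N-z_N)}\phi(S_N-z_N)\bigr].$$
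The functions $e^{-\tau u}\phi(u)$, $|\tau|\le\tau_0$, form a compact set for $\|\cdot\|_*$. By \eqref{eq:wiener}, Step 2 holds uniformly on this set. This is \eqref{eq:ld}.
\end{proof}

\subsection{Notes and references}
The change of measure is Cram\'er's, and the overall plan is that of \cite[Ch.~6]{DS}. Derivative bounds for $\Lambda_N$ under $\phi$-mixing appear in \cite{HW}. Under ellipticity the tilted structure constants are comparable to the original ones. Under (D) only the weaker bound of Lemma~\ref{lem:tilt}(c) is available.

\section{Examples: optimality of the hypotheses}

\noindent{\em We show that the two rates in Section 2 and the exponent in Section 3 cannot be improved.}

\subsection{Main results}

\begin{theorem}\label{thm:sharp}
In each of the following classes there is an irreducible functional with algebraic range $\Z$ and $\E S_N=0$ at infinitely many times $N$, which satisfies the CLT, and for which $\sqrt{V_N}\,\Prob[S_N=0]\to\infty$ along these times:
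\begin{enumerate}[(a)]
\item sums of independent symmetric variables with $\max_{n\le N}|f_n|=O\bigl(\sqrt{V_N/\log\log V_N}\bigr)$;
\item functionals with $|f_n|\le1$ of chains satisfying {\rm(R)}, with $V_N\asymp(\log N)^2\log\log\log N$.
\end{enumerate}
\end{theorem}

In (a), the sum in \eqref{eq:lind} vanishes for one fixed large $\eps$. In (b), $\mathsf f$ is bounded and $V_N\to\infty$, so (D) cannot be weakened to (R) in Theorem~\ref{thm:L}(i).

\begin{theorem}\label{thm:ldfail}
There is a chain with three states satisfying {\rm(D)} with $k=1$, and a bounded irreducible functional with algebraic range $\Z$, with the following property. For every $c>0$ there are integers $z_N$ with $|z_N-\E S_N|\le cV_N$ such that, along a subsequence,
\begin{equation}\label{eq:ratio}
\frac{\Prob[S_N=z_N]\;\Prob[S_N=z_N+2]}{\Prob[S_N=z_N+1]^2}\quad\text{converges to a limit greater than }1 .
\end{equation}
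\end{theorem}

Formula \eqref{eq:ld}, like the lattice large deviation formula of \cite{DS}, would force this limit to be $1$.

\subsection{Proofs}
In all the examples $k=1$. The triangle inequality then gives
\begin{equation}\label{eq:lower}
d_n(\xi)^2\ge\tfrac12\inf_g\|e^{i\xi(f_n+f_{n+1})}g_{n+2}-g_n\|_2^2\ge1-\E\bigl|\E\bigl(e^{i\xi(f_n+f_{n+1})}\big|X_n,X_{n+2}\bigr)\bigr| .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:sharp}(a)}
For $L\ge4$ let $p_L=1/(2^L+2)$. An \emph{$L$-jump} is a variable equal to $L$ or $-L$ with probability $p_L$ each, and to $0$ otherwise. A \emph{unit jump} equals $1$ or $-1$ with probability $\frac18$ each, and $0$ otherwise.

Let $X_n$ be independent and $f_n=X_n$. Arrange the variables in stages $j=2,3,\dots$. Stage $j$ consists of $b_j=\lceil\log j/(120\,p_{2^j})\rceil$ jumps of size $2^j$, followed by one unit jump. The numbers $\nu_j=2b_jp_{2^j}$ satisfy $\frac1{60}\log j\le\nu_j\le\frac1{60}\log j+1$. The variance at the end of stage $J$ is
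$$W_J=\sum_{j\le J}\nu_j4^j+\tfrac14(J-1)\asymp4^J\log J .$$
This gives the bound on $|f_n|$, and the CLT by Lindeberg's theorem. There are infinitely many unit jumps, so \eqref{eq:lower} gives $H=2\pi\Z$.

Let $N$ end stage $J$. Using $1-x\ge e^{-2x}$ for $0\le x\le\frac12$, we get
$$\E e^{i\xi S_N}\ge\exp\Bigl(-2\sum_{j\le J}\nu_j(1-\cos2^j\xi)-J\xi^2\Bigr)>0 .$$
Take an integer $l\in[J/2,J]$, and $\xi=2\pi2^{-l}+\eta$ with $|\eta|\le W_J^{-1/2}$. Then
$$1-\cos2^j\xi\le4^j\eta^2+4\pi^24^{j-l}1_{[j<l]}.$$
So the exponent is at least $-C-\frac{8\pi^2}{180}\log l\ge-C-\frac12\log l$. The intervals for different $l$ are disjoint when $J$ is large, because $W_J^{-1/2}=o(2^{-J})$. Hence
$$\sqrt{W_J}\,\Prob[S_N=0]=\frac{\sqrt{W_J}}{2\pi}\int_{-\pi}^\pi\E e^{i\xi S_N}d\xi\ge c\sum_{J/2\le l\le J}l^{-1/2}\longrightarrow\infty .\eqno\qed$$

\subsubsection{Proof of Theorem \ref{thm:sharp}(b)}
We produce each $L$-jump from $2L$ bounded steps of a $\rho$-mixing chain.

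Let $\{Y_s\}$ be the stationary walk on $\{0,1,2,\dots\}$ that moves from $x$ to $x+1$ with probability $\frac13$, and to $\max(x-1,0)$ with probability $\frac23$. Then $\Prob[Y_s\ge x]=2^{-x}$, and the Markov operator $P$ is self-adjoint. In terms of $w(x)=2^{-x/2}(u(x+1)-u(x))$, with $w(-1)=0$, the map $u\mapsto Pu$ becomes
$$w\longmapsto\tfrac{\sqrt2}3\bigl(w(\cdot+1)+w(\cdot-1)\bigr),$$
and $\sum|w|^2=6\langle(1-P)u,u\rangle$. By the spectral theorem, $P$ has norm at most $\rho=2\sqrt2/3$ on functions of mean zero.

Put $Y'_s=\min(Y_s,s,2L-s)$ for $0\le s\le2L$, except that the value $Y'_L=L$ is replaced by $0$. Let $X_0,\dots,X_{2L}$ be the Markov chain in which each pair $(X_s,X_{s+1})$ has the law of $(Y'_s,Y'_{s+1})$. Since $Y'_s$ is a function of $Y_s$, consecutive states have maximal correlation at most $\rho$. Also $X_0=X_{2L}=0$.

Let $f_s$ be the element of $\{-1,0,1\}$ congruent to $X_{s+1}-X_s$ mod $L$; it exists almost surely. Telescoping gives
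$$\sum_{s=0}^{2L-1}f_s=L\bigl(1_{[X_{L-1}=L-1,\,X_L=0]}-1_{[X_L=0,\,X_{L+1}=L-1]}\bigr).$$
Each of these two events has probability $\Prob[Y_L\ge L]=2^{-L}$. They are conditionally independent given $X_L=0$, an event of probability $\frac12+2^{-L}$. So the sum equals each of $\pm L$ with probability
$$2^{-L}\Bigl(1-\frac{2^{-L}}{\frac12+2^{-L}}\Bigr)=p_L .$$
It is therefore an $L$-jump.

Realize a unit jump $\eps$ by the two steps $0\to\eps\to0$, with $f=\eps$ on the first step and $f=0$ on the second. Concatenate these blocks in the order of part (a). The blocks are independent, and the resulting chain satisfies (R) with $k=1$. By \eqref{eq:lower}, $H=2\pi\Z$.

At the ends of blocks, the sums have the same laws as in (a). An incomplete block in stage $J$ contributes at most $2^{J+1}=o(\sqrt{W_J})$, so the CLT holds. Finally, for $N$ in stage $J$ we have $\log N\asymp2^J$ and $V_N\asymp4^J\log J$. \qed

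\subsubsection{Proof of Theorem \ref{thm:ldfail}}
Let $\omega_n$ be independent fair bits, divided into consecutive blocks $j=2,3,\dots$ of lengths $\ell_j=\lceil\log_2j\rceil+1$. Let $\zeta_n$ be the indicator that all bits of the current block, up to and including $\omega_n$, are zero. Take $X_1$ constant, and put
$$X_{n+1}=(\omega_n,\zeta_n),\qquad f_n=2\omega_n+\zeta_n1_{[n\text{ ends a block}]} .$$
Every state leads to $(1,0)$ with probability $\frac12$, so (D) holds.

Suppose $n$ ends block $j$. Then $X_{n+2}$ is independent of $(X_n,X_{n+1})$ and determines $f_{n+1}$. Given $X_n$, the variable $f_n$ is uniform on $\{1,2\}$ if $\zeta_{n-1}=1$, and on $\{0,2\}$ otherwise. By \eqref{eq:lower},
$$d_n(\xi)^2\ge\tfrac12(1-|\cos\xi|),\qquad d_n(\pi)^2\ge2^{1-\ell_j}\ge\frac1{2j}.$$
Hence $H=2\pi\Z$, and $\mathsf f$ is irreducible with algebraic range $\Z$.

Fix a small $\tau>0$, and tilt each block by the exponential of $\tau$ times its sum. The blocks remain independent. The new chain agrees with $\wt\Prob$ up to any time $N$ that ends a block, so by Lemma~\ref{lem:tilt} it satisfies (D) and has unbounded variance. The sum over block $j$ is now odd with probability
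$$\alpha_j=\frac{e^\tau}{(1+e^{2\tau})^{\ell_j}-1+e^\tau}<\frac12 .$$
Since $1+e^{2\tau}>2$, we have $\sum\alpha_j<\infty$. The constant phase then shows that $\pi$ belongs to the tilted co-range. By Lemma~\ref{lem:tilt}(c), no $\xi\notin\pi\Z$ belongs to it. So the tilted functional is reducible, with essential range $2\Z$. Along the ends of blocks,
$$\wt\E(-1)^{S_N}\longrightarrow\gamma:=\prod_j(1-2\alpha_j)\in(0,1).$$
Let $z_N$ be an even integer within distance $2$ of $\wt\E S_N=\Lambda_N'(\tau)$. By Theorem~\ref{thm:L}(i) and Corollary~\ref{cor:llt}(a), for each fixed integer $m$,
$$\sqrt{2\pi\wt V_N}\;\wt\Prob[S_N=z_N+m]\longrightarrow1+(-1)^m\gamma .$$
Tilting does not change the ratio in \eqref{eq:ratio}, so this ratio tends to $\bigl(\frac{1+\gamma}{1-\gamma}\bigr)^2>1$. Finally, $|z_N-\E S_N|\le C\tau V_N$ for large $N$, and $\tau$ may be taken as small as we like. \qed

\subsection{Notes and references}
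Like the examples of Gamkrelidze \cite{Gam}, the example in Theorem~\ref{thm:sharp}(a) uses independent jumps of growing size. Here no single frequency spoils the LLT. It fails through the accumulation of many weak resonances, which is what the convergence of the product $\prod(1+qi^{-2})$ rules out in Proposition~\ref{prop:int}.

\begin{thebibliography}{99}\small
\bibitem{BSS} A.~S. Bandeira, A. Singer, D.~A. Spielman, A Cheeger inequality for the graph connection Laplacian, {\em SIAM J. Matrix Anal. Appl.} 34 (2013).
\bibitem{D} D. Dolgopyat, A local limit theorem for sums of independent random vectors, {\em Electron. J. Probab.} 21 (2016).
\bibitem{DH} D. Dolgopyat, Y. Hafouta, Local limit theorems for expanding maps, arXiv:2407.08690.
\bibitem{DS} D. Dolgopyat, O. Sarig, {\em Local limit theorems for inhomogeneous Markov chains}, arXiv:2109.05560; Lecture Notes in Math. 2331, Springer, 2023.
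\bibitem{FHL} D. Ferr\'e, L. Herv\'e, J. Ledoux, Limit theorems for stationary Markov processes with $L^2$-spectral gap, arXiv:1201.4579.
\bibitem{Gam} N.~G. Gamkrelidze, On connection between the local and integral theorems for latticed distributions, {\em Theory Probab. Appl.} 13 (1968), 174--179.
\bibitem{Gor} M.~I. Gordin, The central limit theorem for stationary processes, {\em Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{H} Y. Hafouta, Statistical properties of Markov shifts: part II--LLT, arXiv:2510.24244.
\bibitem{HPW} Y. Hafouta, L. Pathirana, B. Williams, Local limit theorems and Edgeworth expansions for some classes of inhomogeneous Markov chains, arXiv:2611.20233.
\bibitem{HW} Y. Hafouta, B. Williams, Limit theorems for inhomogeneous $\phi$-mixing Markov chains, arXiv:2510.15323.
\bibitem{McL} D.~L. McLeish, Dependent central limit theorems and invariance principles, {\em Ann. Probab.} 2 (1974), 620--628.
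\bibitem{MPP1} F. Merlev\`ede, M. Peligrad, C. Peligrad, On the local limit theorems for psi-mixing Markov chains, arXiv:2006.13361.
\bibitem{MPP2} F. Merlev\`ede, M. Peligrad, C. Peligrad, On the local limit theorems for lower psi-mixing Markov chains, arXiv:2110.10193.
\bibitem{MS} J. Mineka, S. Silverman, A local limit theorem and recurrence conditions for sums of independent non-lattice random variables, {\em Ann. Math. Statist.} 41 (1970).
\bibitem{Muk} A.~B. Mukhin, Local limit theorems for lattice random variables, {\em Theory Probab. Appl.} 36 (1991).
\bibitem{Nag} S.~V. Nagaev, Some limit theorems for stationary Markov chains, {\em Theory Probab. Appl.} 2 (1957).
\bibitem{Pel} M. Peligrad, Central limit theorem for triangular arrays of non-homogeneous Markov chains, {\em Probab. Theory Related Fields} 154 (2012).
\bibitem{Roz} Yu.~A. Rozanov, On a local limit theorem for lattice distributions, {\em Theory Probab. Appl.} 2 (1957).
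\bibitem{SV} S. Sethuraman, S.~R.~S. Varadhan, A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains, {\em Electron. J. Probab.} 10 (2005).
\bibitem{Ut} S.~A. Utev, On the central limit theorem for $\varphi$-mixing arrays of random variables, {\em Theory Probab. Appl.} 35 (1990).
\end{thebibliography}

\end{document}
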